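# A short proof of the dichotomy for random quadratic Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterate the maps $z^2+c_n$, where the $c_n$ are independent and uniform on a disc whose interior contains a superattracting parameter. Watanabe proved that every Julia set is connected up to the bifurcation radius, and that almost every Julia set is totally disconnected beyond it. We give a short, self-contained proof using only basic analysis, probability and plane topology. The main step is one application of the Cauchy–Schwarz inequality.

## 1. The theorem

Let $f_a(z)=z^2+a$. Let $\mu$ be a Borel probability measure on $\mathbb C$ with compact support $\Lambda$, and give $\Lambda^{\mathbb N}$ the product measure $\mathbb P$. For $\omega=(c_1,c_2,\dots)\in\Lambda^{\mathbb N}$, put
$$F_{k,n}=f_{c_n}\circ\dots\circ f_{c_{k+1}},\qquad F_{n,n}=\mathrm{id},\qquad F_n=F_{0,n}.$$
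The *Julia set* $J_\omega$ is the set of points at which the family $(F_n)$ is not normal. Let $G$ be the semigroup generated by the maps $f_a$ with $a\in\Lambda$, and put
$$P=\overline{\{g(0):g\in G\}},\qquad T(z)=\mathbb P\big(F_n(z)\to\infty\big).$$
A parameter $a$ is *superattracting* if $0$ is periodic for $f_a$.

A *trap* is a nonempty compact set $L\subset\mathbb C$ with $f_a(L)\subset L$ for all $a\in\Lambda$. A *planar minimal set* is a trap that is minimal under inclusion. By Zorn's lemma, every trap contains one.

As in [W, Definition 2.17], the *bifurcation radius* $r_{\rm bif}(c)$ is the largest $r\ge0$ for which there is a planar minimal set when $\Lambda=\bar B(c,r)=\{a:|a-c|\le r\}$. We check in Section 6 that this maximum exists.

**Theorem 1** (Watanabe [W, Theorem 4.6]). *Let $\mu$ be uniform on $\bar B(c,r)$, and suppose that the interior of this disc contains a superattracting parameter. Then the following are equivalent:*

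- (1) $r\le r_{\rm bif}(c)$;
- (2) *the orbit $(F_n(0))$ is bounded for every $\omega$ (and hence $T(0)=0$);*
- (3) *$J_\omega$ is connected for every $\omega$;*
- (4) *$P$ is a planar minimal set.*

*The following are also equivalent:*

- (1′) $r>r_{\rm bif}(c)$;
- (2′) $T(0)=1$;
- (3′) *$J_\omega$ is almost surely totally disconnected;*
- (4′) *$P$ is unbounded.*

*Exactly one of the two lists holds.*

### Previous proofs

Brück, Büger and Reitz [BBR] characterized connectedness of $J_\omega$ by boundedness of the critical orbits, and asked about almost sure total disconnectedness. Lech and Zdunik [LZ] settled the case $c=0$. They proved more generally that $J_\omega$ is almost surely totally disconnected if the escape time of $0$ has an exponential, or just summable, tail. Watanabe deduced Theorem 1 from these results and from Sumi's theory of random complex dynamics [S1, S2].

This is the simplest proof I know of in the literature. The recent work [AHS] on a cubic family follows the scheme of [LZ].

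### What is new

The contribution is a proof that assumes none of these results. The steps compare as follows.

| Step | In [W] and its sources | Here |
|---|---|---|
| A degree bound gives point components | Annuli free of critical values, their nested lifts, Grötzsch's inequality and the round-annulus theorem [LZ, Proposition 10] | Cauchy–Schwarz |
| Fast escape gives a degree bound | Green functions, the two-sided shift, Borel–Cantelli and ergodicity [LZ, Theorem 11] | One expectation and Fatou's lemma |
| No trap gives fast escape | Kernel Julia sets and Sumi's cooperation principle, then compactness [W, Theorems 2.21 and 3.7] | Compactness alone |
| Traps contain $0$ | The Fatou set of the superattracting map, via Sullivan's no-wandering-domains theorem [W, Lemmas 4.4 and 4.5] | A direct inverse-branch argument |

Several ideas are borrowed:

- Counting unescaped critical values to bound a degree is from [LZ, Proposition 12].
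- The length–area method is classical [A, Chapter 4]. Our series $\sum 2^{-N_n}$ plays the role of the sum of moduli of Branner and Hubbard [BH].
- The geometric escape estimate follows the pattern of [BBR, LZ, W].
- Lemma 3 adapts Fatou's argument that an attracting basin contains a critical point.
- Lemma 4 is the standard connectedness argument (compare [BBR, Theorem 1.1]).

All of these steps are proved below. They give the following slightly stronger statement.

**Theorem 2.** *Let $\mu$ be any probability measure whose compact support $\Lambda$ has nonempty interior.*

- **(A)** *If there is no trap, then $T\equiv1$ and $J_\omega$ is almost surely totally disconnected.*
- **(B)** *If there is a trap, then $T(0)<1$ and no $J_\omega$ is totally disconnected.*
- **(C)** *If there is a trap and $\operatorname{int}\Lambda$ contains a superattracting parameter, then $P$ is the unique planar minimal set and every $J_\omega$ is connected.*

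In particular, (1′), (2′) and (3′) are equivalent for all $c$ and all $r>0$, without the superattracting hypothesis. This partly answers [W, Question 5.5].

## 2. Notation

Write $D_t=\{|z|<t\}$ and $R=2+\max_{a\in\Lambda}|a|$. Then
$$|f_a(z)|\ge2|z|\qquad\text{for } |z|\ge R,\ a\in\Lambda. \tag{E}$$
So every trap lies in $\overline{D_R}$. The set of points with bounded orbit under $\omega$ is the decreasing intersection of compact sets
$$K_\omega=\bigcap_{n\ge0}\{|F_n|\le R\}.$$

The family $(F_n)$ is bounded on $K_\omega$, hence normal on its interior. It tends to $\infty$ locally uniformly off $K_\omega$. At a point of $\partial K_\omega$, any limit function would therefore be discontinuous. Thus $J_\omega=\partial K_\omega$.

Since $\Lambda$ is the support of $\mu$, every nonempty open subset of $\Lambda^{\mathbb N}$ has positive probability.

## 3. The length–area inequality

Fix $\omega$, and count the critical values of $F_n$ that have not yet escaped:
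$$N_n=\#\{k:\ 0\le k<n,\ |F_{k,n}(0)|\le2R\}.$$

**Lemma 1.** *If a connected set $C\subset K_\omega$ contains two points at distance $d>0$, then*
$$d^{\,2}\sum_{n\ge1}2^{-N_n}\le3\pi^2R^2.$$
*In particular, $K_\omega$ is totally disconnected if $\liminf N_n<\infty$.*

*Proof.* Fix $n\ge1$. Let $V$ be the component of the open set $\{|F_n|<2R\}$ that contains $C$.

*Step 1: $F_n$ is at most $2^{N_n}$-to-one on $V$.* Each factor $f_{c_{k+1}}$ is at most two-to-one. So it suffices to show that $k$ is counted by $N_n$ whenever $f_{c_{k+1}}$ is not injective on $F_k(V)$.

In that case $F_k(V)$ contains a path $\gamma$ from some $z\neq0$ to $-z$. The polynomial $F_{k,n}$ is even, so $|F_{k,n}|<2R$ on the loop formed by $\gamma$ and its image $-\gamma$. If this loop misses $0$, it winds around $0$ an odd number of times, because the argument changes by the same odd multiple of $\pi$ on each half. So $0$ is on the loop or is enclosed by it. The maximum principle gives $|F_{k,n}(0)|<2R$, as required.

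*Step 2: Cauchy–Schwarz.* Put
$$S_n=\{R<|F_n|<2R\},\qquad A=V\cap S_n.$$
Choose Cartesian coordinates in which the two given points are $(0,0)$ and $(d,0)$. Since $C$ is connected, it meets every vertical line with abscissa in $[0,d]$.

Follow such a line from a point of $C$, where $|F_n|\le R$, until $|F_n|$ first equals $2R$. Before that moment we remain in $V$. So the line contains an open segment in $A$ along which $|F_n|$ goes from $R$ to $2R$. The integral of $|F_n'|$ over this segment is at least $R$. Integrating over the abscissa gives
$$Rd\le\iint_A|F_n'|.$$

The integral $\iint_A|F_n'|^2$ is the area of $F_n(A)$ counted with multiplicity, and $F_n(A)$ lies in an annulus of area $3\pi R^2$. By Cauchy–Schwarz and Step 1,
$$R^2d^2\le\operatorname{area}(A)\iint_A|F_n'|^2\le\operatorname{area}(S_n)\cdot2^{N_n}\cdot3\pi R^2.$$
That is, $d^2\,2^{-N_n}\le3\pi\operatorname{area}(S_n)$. By (E), the sets $S_1,S_2,\dots$ are disjoint subsets of $D_R$. Summing over $n$ proves the lemma. ∎

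## 4. When there is no trap

**Lemma 2.** *If there is no trap, then $T\equiv1$ and almost surely $\liminf N_n<\infty$.*

*Proof.* Let $p_n(z)=\mathbb P(|F_n(z)|\le2R)$. By (E), this is nonincreasing in $n$. It is upper semicontinuous in $z$, by Fatou's lemma applied to the complementary event.

For every $z$, the set $\{g(z):g\in G\}$ is unbounded, since otherwise its closure would be a trap. So for some $n$ the open event $\{|F_n(z)|>2R\}$ is nonempty, and then $p_n(z)<1$.

The open sets $\{p_n<1-1/n\}$ therefore increase and cover $\mathbb C$. By compactness there is an $m$ such that $p_m<1-1/m$ on $\overline{D_{2R}}$. Outside this disc $p_m=0$. By independence,
$$p_{n+m}(z)=\mathbb E\,p_m(F_n(z))\le(1-1/m)\,p_n(z).$$
Hence $\sum_{n\ge0}p_n(z)\le m^2$. In particular $p_n(z)\to0$, so $T(z)=1$ by (E).

Finally, $F_{k,n}(0)$ has the same law as $F_{n-k}(0)$. Therefore
$$\mathbb E N_n=\sum_{j=1}^np_j(0)\le m^2,$$
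and Fatou's lemma gives $\mathbb E\liminf N_n\le m^2$. ∎

## 5. When there is a trap

**Lemma 3.** *Let $L$ be a trap, let $a\in\operatorname{int}\Lambda$, and put $f=f_a$. Then $f^n(0)\in\operatorname{int}L$ for some $n\geq 1$.*

*Proof.* For $z\in L$ we have $z^2+\Lambda\subset L$. Hence the compact set $f(L)$ lies in $\operatorname{int}L$.

Pick $z\in\operatorname{int}L$, and restrict $n$ to a subsequence along which $z_n=f^n(z)$ converges to some $w\in f(L)$. Let $U$ be the largest open disc centred at $w$ and contained in $L$. Its closure meets $\partial L$, which is disjoint from $f(L)$. So $U'=U\setminus f(L)$ is open and nonempty.

Suppose the conclusion fails. The critical values of $f^n$ are $f(0),\dots,f^n(0)$, and none of them lies in $U$. For large $n$ there is therefore a holomorphic inverse branch $\varphi_n$ of $f^n$ on $U$ with $\varphi_n(z_n)=z$. By (E), its values lie in $D_R$. By Montel's theorem we may assume that $\varphi_n\to\varphi$ locally uniformly.

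An orbit of $f$ visits $L\setminus f(L)$ at most once, so the sets $\varphi_n(U')\subset D_R$ are disjoint. Thus
$$\iint_{U'}|\varphi_n'|^2=\operatorname{area}\varphi_n(U')\longrightarrow0.$$
So $\varphi'=0$ on $U'$, and hence on $U$. It follows that
$$|(f^n)'(z)|=1/|\varphi_n'(z_n)|\longrightarrow\infty.$$
This contradicts Cauchy's estimate, because $|f^n|\le R$ on the neighbourhood $L$ of $z$. ∎

**Lemma 4.** *For every $\omega$:*

- (a) *if $0$ lies in a trap, then $K_\omega$ is connected;*
- (b) *for every component $C$ of $K_\omega$, the boundary $\partial C$ is a connected subset of $J_\omega$.*

*Proof.* (a) First note that if $X$ is compact and connected and $a\in X$, then $f_a^{-1}(X)$ is connected. Indeed, let $Y$ be a relatively open and closed subset of $f_a^{-1}(X)$ that misses $0$. Since $f_a$ is open and $Y$ is compact, $f_a(Y)$ is open and closed in $X$. It misses $a$, so it is empty, and hence so is $Y$.

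Now fix $n$ and put $X_k=\{|F_{k,n}|\le R\}$. Then $X_n=\overline{D_R}$ and $X_k=f_{c_{k+1}}^{-1}(X_{k+1})$. Each $X_k$ contains $0$ by hypothesis, so $c_{k+1}\in X_{k+1}$. By downward induction, $X_0=\{|F_n|\le R\}$ is connected. Thus $K_\omega$ is a decreasing intersection of compact connected sets, and is connected.

(b) A disc in $K_\omega$ that meets $C$ lies in $C$, so $\partial C\subset\partial K_\omega=J_\omega$. A bounded component of $\mathbb C\setminus C$ would have its boundary in $C$. By the maximum principle it would lie in $K_\omega$, hence in $C$, which is absurd. So both $C$ and $\mathbb C\setminus C$ are connected.

It is a standard fact that $\partial C$ is then connected; here is a proof. Let $h:\partial C\to\{0,1\}$ be continuous, and extend it to a continuous real function on $C$. The function equal to $e^{2\pi ih}$ on $C$ and to $1$ elsewhere is continuous on $\mathbb C$. So it equals $e^{2\pi i\theta}$ for some continuous real $\theta$. Now $\theta-h$ is integer-valued on $C$, and $\theta$ is integer-valued on $\overline{\mathbb C\setminus C}$. Each is constant on its connected set, so $h$ is constant on $\partial C$. ∎

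## 6. Proofs of the theorems

**Proof of Theorem 2.** Part (A) is Lemma 2 combined with Lemma 1, since $J_\omega\subset K_\omega$.

For (B), let $L$ be a trap. By Lemma 3, for some $n$ the open event $\{F_n(0)\in\operatorname{int}L\}$ is nonempty. On this event the orbit of $0$ is bounded, so $T(0)<1$.

Also, $L$ contains a disc and $L\subset K_\omega$ for every $\omega$. The component of $K_\omega$ containing this disc is bounded, so it has more than one boundary point. By Lemma 4(b), $J_\omega$ is not totally disconnected.

For (C), apply Lemma 3 with $a$ superattracting. The $f_a$-orbit of $0$ enters every trap, stays there, and returns to $0$. So every trap contains $0$, and hence contains $P$. The closed invariant set $P$ is thus a trap contained in all traps, which makes it the unique planar minimal set. By Lemma 4, every $J_\omega$ is connected. ∎

**The bifurcation radius.** Fix $c$, and let $I$ be the set of $r\ge0$ for which $\Lambda=\bar B(c,r)$ has a trap. We check that $I$ is a compact interval containing $0$.

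A fixed point of $f_c$ shows that $0\in I$. A trap for one radius is a trap for all smaller radii, so $I$ is an interval, and all these traps lie in $\{|z|\le2+|c|\}$. A trap for $r$ contains a disc of radius $r$, so $I$ is bounded.

Now let $r_j\in I$ with $r_j\to r$. Choose $z_j$ in a trap for $r_j$, and pass to a subsequence with $z_j\to z$. Every composition $g$ with parameters in $\bar B(c,r)$ is a locally uniform limit of compositions $g_j$ with parameters in $\bar B(c,r_j)$. Hence
$$|g(z)|=\lim|g_j(z_j)|\le2+|c|.$$
The closure of the set of all these $g(z)$ is a trap for $r$, so $I$ is closed. Thus $I=[0,r_{\rm bif}(c)]$.

**Proof of Theorem 1.** If (1) holds, there is a trap. Theorem 2(C) gives (3) and (4), and (2) follows because $P$ is bounded. Moreover (4′) fails, and by Theorem 2(B) so do (2′) and (3′).

If (1′) holds, there is no trap. Theorem 2(A) gives (2′) and (3′), and (2′) gives (4′). Then (2) and (4) fail. So does (3). Indeed, $K_\omega$ is the preimage under the even polynomial $F_2$ of a nonempty compact set. It is therefore symmetric about $0$. It could equal $\{0\}$ only if $F_2(z)-F_2(0)=z^4+2c_1z^2$ had no nonzero root, that is, only if $c_1=0$. So almost surely $K_\omega$, and with it $J_\omega=\partial K_\omega$, has at least two points. By (3′), $J_\omega$ is then almost surely disconnected.

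Exactly one of (1) and (1′) holds. In each case all the statements of its list are true and all those of the other list are false. ∎

**Remark.** The same argument recovers Watanabe's general criterion [W, Theorem 3.7]: for any compactly supported $\mu$, if $T$ is continuous and $T(0)=1$, then $J_\omega$ is almost surely totally disconnected.

To see this, let $Z=\{T=1\}$. This set is closed, contains $0$, and contains no trap. It is $G$-invariant, by continuity and the identity $T(z)=\int T(f_a(z))\,d\mu(a)$. Run the proof of Lemma 2 with $z$ restricted to $Z$, applying compactness to $Z\cap\overline{D_{2R}}$. It gives exponential decay of $p_n(0)$ and $\liminf N_n<\infty$ almost surely, so Lemma 1 applies.

## References

Numbered results in [W] and [LZ] refer to the arXiv versions.

[A] L. V. Ahlfors, *Conformal Invariants: Topics in Geometric Function Theory*, McGraw-Hill, 1973.

[AHS] A. M. Alves, G. Honorato and M. Salarinoghabi, *Random dynamics of a family of cubic polynomials*, arXiv:2603.10209 (2026).

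[BH] B. Branner and J. H. Hubbard, *The iteration of cubic polynomials, Part II*, Acta Math. 169 (1992), 229–325.

[BBR] R. Brück, M. Büger and S. Reitz, *Random iterations of polynomials of the form $z^2+c_n$: connectedness of Julia sets*, Ergodic Theory Dynam. Systems 19 (1999), 1221–1231.

[LZ] K. Lech and A. Zdunik, *Total disconnectedness of Julia sets of random quadratic polynomials*, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2004.06955.

[S1] H. Sumi, *Random complex dynamics and semigroups of holomorphic maps*, Proc. London Math. Soc. 102 (2011), 50–112.

[S2] H. Sumi, *Cooperation principle, stability and bifurcation in random complex dynamics*, Adv. Math. 245 (2013), 137–181.

[W] T. Watanabe, *On the stochastic bifurcations regarding random iterations of polynomials of the form $z^2+c_n$*, arXiv:2206.06702 (2022).
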